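\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[theorem]
\newtheorem{definition}{Definition}

\title[The bilinear maximal theorem]{A short proof of the bilinear Stein maximal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a homogeneous space of a compact group, let $1\le p,q\le 2$, and let $1/r=1/p+1/q$. Gao and Grafakos \cite{GG} showed that if bounded bilinear operators $T_m:L^p(M)\times L^q(M)\to L^r(M)$ commute with translations and converge a.e., then their maximal operator maps $L^p(M)\times L^q(M)$ to $L^{r,\infty}(M)$. We give a short, self-contained proof, consisting of Baire's theorem, a finite covering by translates, and a count of signs. A four-term algebraic identity takes the place of all estimates for double Rademacher series, and no factorization theorem is used.

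The same tools give the bilinear version of Sawyer's theorem on positive operators. As an application, we show that if the weak-type estimate fails, then the maximal function of a generic pair is infinite almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Maximal inequalities are the usual means of proving a.e.\ convergence, and in the presence of enough symmetry they are also necessary for it. Stein \cite{Stein} proved this for translation-invariant linear operators on $L^p$, $1\le p\le2$, over a homogeneous space of a compact group. Sawyer \cite{Sawyer} removed the restriction $p\le 2$ for positive operators. The purpose of this paper is to give an elementary proof of the bilinear form of Stein's theorem, which is Theorem~\ref{main} below.

We know of two earlier routes to this result. Gao and Grafakos \cite{GG} adapt Stein's argument. They select an infinite sequence of counterexamples, spread it over the space by a Borel--Cantelli lemma, and sum it with random signs. They then have to expand each operator in a double Rademacher series and to control the coefficients by the size of that series on a set of positive measure. The second route is through factorization. Diestel \cite{Diestel14} proved a maximal estimate for multi-sublinear maps on spaces of given Rademacher types and, combining it with Nikishin's theorem \cite{Nikishin}, obtained weighted weak-type bounds; we follow the account in \cite[Section 2]{Diestel16}. To reach Theorem~\ref{main} in this way, one first proves a bilinear form of Banach's continuity principle, then applies the results of Diestel and Nikishin, and finally removes the weight by averaging over the group.

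We now fix the setting. A compact group $G$, not necessarily abelian, acts continuously and transitively on a space $M$. We write $\omega_G$ for the Haar probability measure of $G$, $\mu$ for the invariant probability measure of $M$, and $\tau_gf(x)=f(g^{-1}x)$. The two measures are related by
\begin{equation}\label{haar}
\omega_G(\{g\in G:\ x\in gE\})=\mu(E)
\end{equation}
for all $x\in M$ and all Borel sets $E\subset M$. Tori acting on themselves and rotations acting on a sphere are typical examples.

\begin{definition}
Bilinear operators $T_1,T_2,\dots$ on $L^p(M)\times L^q(M)$ \emph{commute with simultaneous translations} if $T_m(\tau_gf,\tau_gh)=\tau_gT_m(f,h)$ a.e.\ for all $m$, $g$, $f$, $h$. Their \emph{maximal operator} is $T^*(f,h)=\sup_{m\ge1}|T_m(f,h)|$.
\end{definition}

Since convergent sequences are bounded, the following statement contains \cite[Theorem 1]{GG}.

\begin{theorem}\label{main}
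Let $1\le p,q\le2$ and $\frac1r=\frac1p+\frac1q$. Let $T_m:L^p(M)\times L^q(M)\to L^r(M)$, $m=1,2,\dots$, be bounded bilinear operators that commute with simultaneous translations. Assume that $T^*(f,h)<\infty$ a.e.\ for all $f\in L^p(M)$ and $h\in L^q(M)$. Then there is a constant $C$ such that, for all such $f,h$ and all $\alpha>0$,
\begin{equation}\label{weak}
\mu\{T^*(f,h)>\alpha\}\le \frac{C}{\alpha^r}\,\|f\|_p^r\,\|h\|_q^r .
\end{equation}
\end{theorem}

The ingredients of our proof have classical sources. Lemma~\ref{baire} is the category argument behind Banach's principle \cite{Banach}. Summing translates with random signs is Stein's idea, and for linear operators versions with finitely many translates are well known; see \cite{Garsia,Tao}. Reversing one sign to isolate one term of a sum is a standard step in the proof of Nikishin's theorem \cite[III.H]{Woj}. Our count with two signs plays the role of Diestel's maximal estimate.

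The simplification lies in how these are combined. We leave the ball supplied by Baire's theorem where it is, and record it as a single inequality, \eqref{global}, which holds for all pairs of functions and can therefore be averaged. The identity \eqref{four} then cancels the center of the ball and all the cross terms at once. As a result the proof is direct, and all sums in it are finite. It needs no lower bound of Khintchine or Paley--Zygmund type, no Borel--Cantelli lemma, and no weight.

Sections~\ref{prelim} and~\ref{proof} contain the whole proof of Theorem~\ref{main}. Section~\ref{positive} treats positive operators, the subject of the other main theorem of \cite{GG}, and Section~\ref{divergence} gives an application to divergence.

\medskip
{\bf Notation:} We write $\|\cdot\|_p$ for the $L^p$ norm and $\{u>\alpha\}$ for $\{x: u(x)>\alpha\}$. An operator is \emph{continuous in measure} if it takes norm convergent sequences to sequences that converge in measure. Bounded bilinear operators into $L^r$ have this property.

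\section{Two preliminary results}\label{prelim}

The first lemma uses no invariance, and we state it on an arbitrary probability space.

\begin{lemma}\label{baire}
Let $1\le p,q\le\infty$. Suppose that the bilinear operators $T_m$ are continuous in measure on $L^p\times L^q$ and that $T^*(f,h)<\infty$ a.e.\ for every pair $(f,h)$. Then there are $f_0\in L^p$, $h_0\in L^q$ and $\lambda>0$ such that
\[
\mu\{T^*(f_0+F,h_0+H)>\lambda\}\le\tfrac1{16}
\qquad\text{whenever }\ \|F\|_p\le1,\ \|H\|_q\le1 .
\]
\end{lemma}

\begin{proof}
By hypothesis, the sets
\[
\mathcal C_n=\big\{(f,h):\ \mu\{T^*(f,h)>n\}\le\tfrac1{16}\big\},\qquad n=1,2,\dots,
\]
cover $L^p\times L^q$. They are closed. Indeed, let $(f_k,h_k)\in\mathcal C_n$ converge to $(f,h)$. Along a diagonal subsequence, $T_m(f_k,h_k)\to T_m(f,h)$ a.e.\ for every $m$. Along this subsequence, almost every point of $\{T^*(f,h)>n\}$ lies in $\{T^*(f_k,h_k)>n\}$ for all large $k$, so $(f,h)\in\mathcal C_n$ by Fatou's lemma.

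By Baire's theorem, some $\mathcal C_n$ contains a product of two closed balls of radius $\delta>0$. Write their centers as $\delta f_0$ and $\delta h_0$, and take $\lambda=n/\delta^2$.
\end{proof}

The second lemma is the only place where transitivity is needed.

\begin{lemma}\label{cover}
If $E\subset M$ has positive measure, then there are $g_1,\dots,g_N\in G$ with
\[
N\le 2/\mu(E)\qquad\text{and}\qquad \mu(g_1E\cup\dots\cup g_NE)\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
By \eqref{haar} and Fubini's theorem, $\int_G\mu(B\cap gE)\,d\omega_G(g)=\mu(B)\mu(E)$ for every Borel set $B$. Choose translates of $E$ one at a time. As long as the uncovered set $B$ has measure greater than $\frac12$, some translate covers a part of it of measure at least $\mu(E)/2$. Since $\mu(M)=1$, this can happen at most $2/\mu(E)$ times.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{proof}

For any $F,u\in L^p$ and $H,v\in L^q$, bilinearity gives
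\begin{equation}\label{four}
4\,T_m(u,v)=\sum_{a,b=\pm1}ab\;T_m(F+au,\,H+bv),
\end{equation}
and consequently
\begin{equation}\label{max}
T^*(u,v)\le\max_{a,b=\pm1}T^*(F+au,\,H+bv)\qquad\text{a.e.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f_0,h_0,\lambda$ be as in Lemma~\ref{baire}. Then for \emph{all} $F\in L^p$ and $H\in L^q$,
\begin{equation}\label{global}
\mu\{T^*(f_0+F,h_0+H)>\lambda\}\le\tfrac1{16}+\|F\|_p^p+\|H\|_q^q ,
\end{equation}
because the right side exceeds $1$ whenever the lemma does not apply.

To prove \eqref{weak} we may assume that $\|f\|_p=\|h\|_q=1$ and that $E=\{T^*(f,h)>\alpha\}$ has positive measure. Take $g_1,\dots,g_N$ from Lemma~\ref{cover}, and put
\[
t=(\lambda/\alpha)^r,\qquad u_j=t^{1/p}\,\tau_{g_j}f,\qquad v_j=t^{1/q}\,\tau_{g_j}h .
\]
Then $\|u_j\|_p^p=\|v_j\|_q^q=t$, and $T^*(u_j,v_j)=(\lambda/\alpha)\,\tau_{g_j}T^*(f,h)>\lambda$ a.e.\ on $g_jE$. For $\varepsilon,\eta\in\{-1,1\}^N$ let
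\[
F_\varepsilon=\sum_{j=1}^N\varepsilon_ju_j,\qquad
H_\eta=\sum_{j=1}^N\eta_jv_j,\qquad
S_{\varepsilon,\eta}=\{T^*(f_0+F_\varepsilon,\,h_0+H_\eta)>\lambda\},
\]
and let $\mathbb E$ denote the average over the $4^N$ pairs $(\varepsilon,\eta)$.

Fix $j$. If all signs other than $\varepsilon_j$ and $\eta_j$ are held fixed, then by \eqref{max} the four resulting sets $S_{\varepsilon,\eta}$ cover $g_jE$ up to a null set. So almost every point of $g_jE$ lies in $S_{\varepsilon,\eta}$ for at least a quarter of all pairs $(\varepsilon,\eta)$. As this holds for each $j$,
\begin{equation}\label{lower}
\mathbb E\,\mu(S_{\varepsilon,\eta})\ge\tfrac14\,\mu(g_1E\cup\dots\cup g_NE)\ge\tfrac18 .
\end{equation}

On the other hand, since $p\le2$ and the signs $\varepsilon_j$ are orthonormal, we have pointwise
\[
\mathbb E\,|F_\varepsilon|^p\le\big(\mathbb E\,|F_\varepsilon|^2\big)^{p/2}
=\Big(\sum_{j}|u_j|^2\Big)^{p/2}\le\sum_j|u_j|^p .
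\]
Thus $\mathbb E\,\|F_\varepsilon\|_p^p\le Nt$, and in the same way $\mathbb E\,\|H_\eta\|_q^q\le Nt$. Averaging \eqref{global} and comparing with \eqref{lower}, we obtain
\[
\frac18\le\frac1{16}+2Nt\le\frac1{16}+\frac{4t}{\mu(E)} .
\]
Hence $\mu(E)\le64\,t=64\,\lambda^r\alpha^{-r}$, which is \eqref{weak} with $C=64\lambda^r$.
\end{proof}

\noindent{\bf Remark.}
The proof applies to $k$-linear operators on $L^{p_1}\times\dots\times L^{p_k}$, with $1\le p_i\le2$ and $1/r=\sum_i1/p_i$. One uses $k$ families of signs, so that \eqref{four} has $2^k$ terms, and replaces $\frac1{16}$ by $2^{-k-2}$.

\section{The Case of Positive Operators}\label{positive}

For positive operators a pointwise maximum can replace the signed sum, and the condition $p,q\le2$ disappears. In this section $(X,\mu)$ is a probability space.

\begin{definition}
A bilinear operator $T$ is \emph{positive} if $T(f,h)\ge0$ a.e.\ whenever $f,h\ge0$. A family $\mathcal T$ of measure-preserving maps of $X$ is \emph{ergodic} if every measurable set $A$ such that $\sigma^{-1}A=A$ modulo null sets for each $\sigma\in\mathcal T$ has measure $0$ or $1$.
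\end{definition}

Invariance must be understood modulo null sets here. For instance, the transpositions of two points of $[0,1]$ have no nontrivial strictly invariant set, yet they act trivially on $L^p$. The next result is the bilinear Sawyer theorem of \cite[Section 5]{GG}.

\begin{theorem}\label{pos}
Let $1\le p,q\le\infty$ and $\frac1r=\frac1p+\frac1q$. Let $T_m$ be positive bilinear operators on $L^p(X)\times L^q(X)$ that are continuous in measure and satisfy
\begin{equation}\label{commute}
T_m(f\circ\sigma,h\circ\sigma)=T_m(f,h)\circ\sigma\qquad\text{a.e.}
\end{equation}
for all $\sigma$ in an ergodic family $\mathcal T$. If $T^*(f,h)<\infty$ a.e.\ for every pair $(f,h)$, then $T^*$ is bounded from $L^p\times L^q$ to $L^{r,\infty}$, where $L^{\infty,\infty}=L^\infty$.
\end{theorem}

Let $\mathcal S$ consist of the identity and all finite compositions of members of $\mathcal T$. Then \eqref{commute} holds for all $\sigma\in\mathcal S$. We need a substitute for Lemma~\ref{cover}. It is a form of Sawyer's mixing lemma \cite{Sawyer}, and we include the standard Hilbert space argument.

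\begin{lemma}\label{cover2}
If $\mu(E)>0$, there are $\sigma_1,\dots,\sigma_N\in\mathcal S$ with $N\le2/\mu(E)$ and $\mu(\bigcup_j\sigma_j^{-1}E)\ge\frac12$.
\end{lemma}

\begin{proof}
Let $K$ be the closed convex hull in $L^2$ of the functions $\mathbf 1_E\circ\sigma$, $\sigma\in\mathcal S$, and let $w$ be its unique element of least norm. Composition with $\sigma\in\mathcal T$ is an isometry that maps $K$ into $K$, so $w\circ\sigma=w$ a.e. By ergodicity $w$ is constant, and the constant is $\mu(E)$, the common integral of the elements of $K$. Hence, if $\mu(B)>\frac12$,
\[
\sup_{\sigma\in\mathcal S}\mu(B\cap\sigma^{-1}E)\ge\int_Bw\,d\mu=\mu(B)\mu(E)>\tfrac12\mu(E).
\]
Now choose the $\sigma_j$ one at a time, as in Lemma~\ref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
Splitting each function into four nonnegative parts, we may assume that $f,h\ge0$, and then that $\|f\|_p=\|h\|_q=1$. Suppose that $E=\{T^*(f,h)>\alpha\}$ has positive measure. With $\sigma_j$ as in Lemma~\ref{cover2}, put
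\[
u=N^{-1/p}\max_{j\le N}f\circ\sigma_j,\qquad v=N^{-1/q}\max_{j\le N}h\circ\sigma_j ,
\]
so that $\|u\|_p\le1$ and $\|v\|_q\le1$. A positive bilinear operator is increasing in each variable on nonnegative functions. By \eqref{commute}, therefore, $T^*(u,v)>N^{-1/r}\alpha$ a.e.\ on $\bigcup_j\sigma_j^{-1}E$, a set of measure at least $\frac12$.

On the other hand, Lemma~\ref{baire} and \eqref{max}, with $(F,H)=(f_0,h_0)$ in the latter, give $\mu\{T^*(u,v)>\lambda\}\le\frac14$. It follows that $N^{-1/r}\alpha<\lambda$. If $r<\infty$, this yields $\mu(E)\le2/N\le2\lambda^r\alpha^{-r}$. If $r=\infty$, it shows that $\|T^*(f,h)\|_\infty\le\lambda$.
\end{proof}

\section{An application concerning divergence almost everywhere}\label{divergence}

In the linear case, Stein needed the maximal function to be finite only on a set of positive measure, which may depend on the function. Our argument gives the bilinear counterpart once the center of the ball is chosen with more care.

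\begin{theorem}\label{generic}
Let $p,q,r$ and $T_m$ be as in Theorem~\ref{main}, without the assumption that $T^*$ is finite. If \eqref{weak} holds for no constant $C$, then $T^*(f,h)=\infty$ a.e.\ for all $(f,h)$ in a dense $G_\delta$ subset of $L^p(M)\times L^q(M)$.
\end{theorem}

\begin{proof}
Write $z=(f,h)$. The Fatou argument in Lemma~\ref{baire} shows that $\mu(A\cap\{T^*z>n\})$ is lower semicontinuous in $z$ for every measurable $A$. In particular, the discontinuities of $\phi_n(z)=\mu\{T^*z>n\}$ lie in the boundaries of the closed sets $\{\phi_n\le s\}$, $s\in\mathbb Q$. These boundaries are closed and nowhere dense, so all the $\phi_n$ are continuous at every point of a dense $G_\delta$ set $\mathcal R$.

Suppose that $\Omega=\{T^*z_0\le n\}$ has positive measure for some $z_0\in\mathcal R$ and some $n\ge1$. We show that \eqref{weak} holds. We have
\[
\mu(\Omega\cap\{T^*z>n\})=\phi_n(z)-\mu(\Omega^c\cap\{T^*z>n\}).
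\]
As $z\to z_0$, the first term on the right tends to $\mu(\Omega^c)$, and the second has lower limit at least $\mu(\Omega^c)$. Hence the left side tends to $0$. After rescaling as before, the conclusion of Lemma~\ref{baire} thus holds with the level set measured by the probability measure $\nu(A)=\mu(A\cap\Omega)/\mu(\Omega)$.

By \eqref{haar} we also have $\int_G\nu(B\cap gE)\,d\omega_G(g)=\nu(B)\mu(E)$. The proof of Lemma~\ref{cover} therefore gives $N\le2/\mu(E)$ translates of $E$ whose union has $\nu$-measure at least $\frac12$. Consequently \eqref{global} and \eqref{lower} hold with $\nu$ in place of $\mu$, the norms still being those of $L^p(\mu)$ and $L^q(\mu)$. The rest of the proof of Theorem~\ref{main} is unchanged and yields \eqref{weak}.
\end{proof}

\end{document}
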